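\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\HH{\mathcal{H}}
\def\Aff{\mathcal{A}}
\def\I{\mathcal{I}}
\def\Ia{\mathcal{I}^{\mathrm{aff}}}
\def\Km{\mathrm{Km}}

\title[Hirzebruch's problem for mixed Hodge numbers]{Hirzebruch's problem for mixed Hodge numbers of smooth varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex quasi-projective variety of dimension $n$. We determine all linear combinations of the mixed Hodge numbers of $X$, rational or modulo $m$, that depend only on the underlying oriented manifold. For $n\neq2$ they are spanned by the Betti numbers and one further number, which records the number of ends of $X$. For $n=2$ the geometric genus has to be added. We also solve the problem for affine varieties of dimension $n\geq3$, where the rational invariants are spanned by the Betti numbers and the rank and signature of the intersection form.
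\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety. In Problem 31 of his 1954 list \cite{Hi}, Hirzebruch asked which linear combinations of the Hodge and Chern numbers of $X$ are topological invariants. The problem was solved by Kotschick \cite{Ko2} for Chern numbers, and by Kotschick and Schreieder \cite{KS} in general. For Hodge numbers, the rational invariants of the oriented manifold are spanned by the Betti numbers and the signature. The method of \cite{KS} has since been applied to smooth proper varieties in positive characteristic \cite{vDB} and to compact complex manifolds \cite{Stz}.

Now let $X$ be smooth and quasi-projective. The role of the Hodge numbers is then played by Deligne's mixed Hodge numbers $h^{k,p,q}(X)$, and Hirzebruch's question can be asked for them. It is classical that they are not all topological: Serre found a variety which is biholomorphic to $(\C^*)^2$ and has pure cohomology. Character varieties and moduli spaces of Higgs bundles give further examples \cite{dCHM}, and Steenbrink and Stevens \cite{SS} studied the topological invariance of the weight filtration for singular varieties. To our knowledge, the invariant combinations have not been determined for open varieties. In this article we determine them, both for the class of all smooth quasi-projective varieties and for the class of smooth affine varieties.

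To state the results we fix some conventions. A \emph{variety} is smooth, irreducible and quasi-projective over $\C$, and is oriented by its complex structure. The letter $R$ denotes $\Q$ or $\Z/m$. An \emph{$R$-combination} is an expression $\ell=\sum c_{k,p,q}\,h^{k,p,q}$ with coefficients in $R$, viewed as a function on a given class of varieties of a fixed dimension $n$. We write $b_k$ for the Betti numbers, and set
\[
\eta:=h^{2n-1,n,n-1},\qquad\qquad p_g:=h^{2,2,0}\quad\text{when }n=2.
\]
If $X$ is compact then $2\eta=b_{2n-1}$. Otherwise $2\eta=b_{2n-1}+1-e$, where $e$ is the number of ends of $X$.

\begin{thm}\label{thm:main}
Let $\ell$ be an $R$-combination of mixed Hodge numbers of smooth quasi-projective varieties of dimension $n\geq1$.
\begin{enumerate}
\item For $n\neq2$, the following are equivalent: $\ell$ is invariant under orientation-preserving diffeomorphisms; $\ell$ is invariant under all homeomorphisms; $\ell$ is a combination of $b_0,\ldots,b_{2n}$ and $\eta$.
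\item For $n=2$, the following are equivalent: $\ell$ is invariant under orientation-preserving diffeomorphisms; $\ell$ is invariant under orientation-preserving homeomorphisms; $\ell$ is a combination of $b_0,\ldots,b_4$, $\eta$ and $p_g$. Such an $\ell$ is invariant under all homeomorphisms if and only if the coefficient of $p_g$ is zero.
\end{enumerate}
\end{thm}

In particular, in even dimensions $n\geq4$, the signature of projective varieties has no extension to an invariant combination on all smooth varieties. For affine varieties the answer is different. Their \emph{intersection form} is the cup product pairing on $H^n_c(X,\R)$. For $n=2s+1$ and $n=2s$, respectively, put
\[
\rho:=\sum_{p>s}h^{n,p,n-p},\qquad\qquad
\rho_0:=\sum_{p-s\text{ even}}h^{n,p,n-p},\quad
\rho_1:=\sum_{\substack{p-s\text{ odd}\\ p>s}}h^{n,p,n-p}.
\]
For affine $X$, the intersection form has rank $2\rho$ when $n$ is odd. When $n=2s$, it has rank $\rho_0+2\rho_1$ and signature $(-1)^s(\rho_0-2\rho_1)$.

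\begin{thm}\label{thm:affine}
Let $\ell$ be an $R$-combination of mixed Hodge numbers of smooth affine varieties of dimension $n\geq3$. The following are equivalent:
\begin{enumerate}
\item $\ell$ is invariant under orientation-preserving diffeomorphisms;
\item $\ell$ is invariant under orientation-preserving homeomorphisms;
\item $\ell$ is a combination of $b_0,\ldots,b_n$ and $\rho$ if $n$ is odd, or of $b_0,\ldots,b_n$, $\rho_0$ and $\rho_1$ if $n$ is even.
\end{enumerate}
Thus, for $R=\Q$, the invariant combinations are spanned by the Betti numbers, the rank of the intersection form and, for even $n$, its signature.
\end{thm}

\begin{rem}
Theorem \ref{thm:affine} makes no claim about affine surfaces. We also leave two questions on orientation-reversing maps undecided: whether $p_g$ is invariant under all diffeomorphisms of open surfaces, and whether the signature is invariant under all homeomorphisms, or all diffeomorphisms, of affine varieties of even dimension.
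\end{rem}

The proofs follow the strategy introduced in \cite{KS}: one describes the ring generated by the Hodge polynomials, and then the ideal generated by differences of diffeomorphic varieties. In our setting the ring is a polynomial ring on four curves (Theorem \ref{thm:ring}). This reduces the problem, in all dimensions at once, to finding a short list of diffeomorphic pairs of surfaces and threefolds. For affine varieties, the pairs are an affine bundle over an elliptic curve compared with $(\C^*)^2\times\C$, products of hypersurfaces in $\C^3$ with a curve, and two Brieskorn threefolds. For quasi-projective varieties we add Serre's example, its Kummer surface, and the complement of a plane cubic, whose second complex structure comes from the work of Collins, Jacob and Lin \cite{CJL}. The last relation is supplied by the projective case \cite{KS}.

Section \ref{sec:prelim} recalls the Hodge theory that we use and checks that the numbers in the two theorems are invariant. Section \ref{sec:ring} describes the rings. Theorems \ref{thm:affine} and \ref{thm:main} are proved in Sections \ref{sec:affine} and \ref{sec:qp}. In Section \ref{sec:appl} we deduce that, for $n\geq3$, the Euler characteristic is essentially the only topological invariant among the combinations of virtual Hodge numbers. We also bound the set of combinations that depend only on the complex manifold.

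\section{Mixed Hodge Structures and Topology}\label{sec:prelim}

\subsection{Mixed Hodge Numbers}

The facts in this subsection can be found in \cite{De1,De2,PS}. For a variety $X$ of dimension $n$, we write
\[
h^{k,p,q}(X)=\dim\mathrm{Gr}_F^p\mathrm{Gr}^W_{p+q}H^k(X,\C),\qquad
\mu_X(t,u,v)=\sum h^{k,p,q}(X)\,t^ku^pv^q.
\]
One has $h^{k,p,q}=h^{k,q,p}$, and by \cite[Th\'eor\`eme 8.2.4]{De2} this number vanishes unless
\begin{equation}\label{eq:range}
0\leq p,q\leq n\qquad\text{and}\qquad\max(p,q)\leq k\leq p+q.
\end{equation}
If $X$ is affine, it also vanishes for $k>n$.

The mixed Hodge polynomial $\mu_X$ is multiplicative under products. Morphisms of varieties induce morphisms of mixed Hodge structures. So $\mu_X=\mu_Y$ whenever there is a morphism $X\to Y$ which is a homotopy equivalence, and the mixed Hodge structure of a quotient by a finite group is given by the invariants in cohomology.

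Poincar\'e duality gives $h_c^{k,p,q}=h^{2n-k,n-p,n-q}$ for the compactly supported numbers. The \emph{virtual Hodge numbers} $e^{p,q}=\sum_k(-1)^kh_c^{k,p,q}$ are the coefficients of the $E$-polynomial $E_X(u,v)$, which is additive under decompositions into locally closed subsets.

A \emph{good compactification} of $X$ is a projective variety $\overline X\supset X$ such that $D=\overline X\setminus X$ is a divisor with simple normal crossings. The image of $H^k(\overline X)\to H^k(X)$ is then $W_kH^k(X)$.

\subsection{Topological Invariants}

The next three lemmas are standard consequences of Hodge theory. They give the easy implications in the main theorems.

\begin{lem}\label{lem:ends}
The number $\eta$ is invariant under all homeomorphisms.
\end{lem}

\begin{proof}
If $X$ is compact, then $2\eta=b_{2n-1}$. Otherwise, choose a good compactification. Removing $D$ from a connected regular neighborhood of a connected component of $D$ leaves it connected. So the number $e$ of connected components of $D$ is the number of ends of $X$. The exact sequence
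\[
0\to H^0(\overline X)\to H^0(D)\to H^1_c(X)\to H^1(\overline X)
\]
shows that $W_0H^1_c(X)$ has dimension $e-1$, with quotient pure of weight $1$. By duality $h^{2n-1,n,n}=e-1$, and hence $2\eta=b_{2n-1}+1-e$.
\end{proof}

\begin{lem}\label{lem:pg}
For surfaces, $p_g$ is invariant under orientation-preserving homeomorphisms.
\end{lem}

\begin{proof}
The kernel of $H^2(\overline X)\to H^2(X)$ is spanned by the classes of the components of $D$, so $p_g(X)=h^{2,0}(\overline X)$. The cup product form on $H^2_c(X,\R)$ is pulled back from the image
\[
K=\ker\big(H^2(\overline X,\R)\to H^2(D,\R)\big).
\]
Since $H^2(D)$ has type $(1,1)$, the space $K$ contains the real points of $H^{2,0}\oplus H^{0,2}$, on which the form is positive definite. By the Hodge index theorem, the maximal dimension $b^+$ of a positive definite subspace of $H^2_c(X,\R)$ satisfies $2p_g\leq b^+\leq2p_g+1$. Thus $p_g=\lfloor b^+/2\rfloor$.
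\end{proof}

\begin{lem}\label{lem:form}
Let $X$ be affine of dimension $n$. Its intersection form has rank $\sum_p h^{n,p,n-p}$ and, for even $n$, signature $\sum_p(-1)^ph^{n,p,n-p}$. In particular $\rho$, $\rho_0$ and $\rho_1$ are invariant under orientation-preserving homeomorphisms of affine varieties.
\end{lem}

\begin{proof}
Take the closure of $X\subset\C^N$ in $\PP^N$, and obtain a good compactification by blowing up centers disjoint from $X$. A large multiple of the pullback of the hyperplane at infinity, corrected by exceptional divisors, is an ample divisor $L$ supported in $D$.

Let $K$ be the image of $H^n_c(X)\to H^n(\overline X)$, a Hodge substructure. Its elements restrict to zero on each component of $D$. They are therefore killed by cup product with $L$, that is, they are primitive. By the Hodge--Riemann relations the cup product form is non-degenerate on $K$, and for even $n$ it has signature $\sum_p(-1)^p\dim K^{p,n-p}$. The intersection form of $X$ is pulled back from $K$.

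Finally, Poincar\'e duality on $X$ identifies the kernel of $H^n(\overline X)\to H^n(X)$ with $K^\perp$. Hence $K\cong H^n(\overline X)/K^\perp\cong W_nH^n(X)$ as Hodge structures.
\end{proof}

\section{The Mixed Hodge Ring}\label{sec:ring}

\subsection{Generators}

To a variety $X$ of dimension $n$ we attach the class
\[
[X]:=\mu_X(t,u,v)\,z^n\in\Z[t,u,v,z].
\]
Let $\HH_n$ be the group generated by these classes, and let $\Aff_n\subset\HH_n$ be the subgroup generated by the classes of affine varieties. Then $\HH=\bigoplus_n\HH_n$ and $\Aff=\bigoplus_n\Aff_n$ are graded rings. Consider the following four elements of degree one:
\[
\alpha=z,\qquad\beta=tuv\,z,\qquad\gamma=t(u+v)\,z,\qquad\lambda=t^2uv\,z.
\]
Throughout, $E$ is an elliptic curve, $E^\circ$ is $E$ minus a point, and $Q$ is the affine quadric surface, the complement of the diagonal in $\PP^1\times\PP^1$. We have
\begin{gather*}
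[\C]=\alpha,\qquad[\C^*]=\alpha+\beta,\qquad[E^\circ]=\alpha+\gamma,\qquad[\PP^1]=\alpha+\lambda,\\
[E]=\alpha+\gamma+\lambda,\qquad[Q]=\alpha^2+\alpha\lambda.
\end{gather*}

\begin{thm}\label{thm:ring}
The rings $\HH$ and $\Aff$ are the polynomial rings
\[
\HH=\Z[\alpha,\beta,\gamma,\lambda],\qquad\qquad\Aff=\Z[\alpha,\beta,\gamma,\alpha\lambda].
\]
The group $\HH_n$ consists of all $f(t,u,v)z^n$ with $f$ an integral polynomial, symmetric in $u$ and $v$, whose exponents satisfy \eqref{eq:range}. The subgroup $\Aff_n$ is defined by the additional condition $k\leq n$.
\end{thm}

\begin{proof}
The elements $z$, $tuv$, $tu$, $tv$ are algebraically independent, and hence so are $\alpha,\beta,\gamma,\lambda$. The classes listed above show that the two polynomial rings are contained in $\HH$ and $\Aff$. In turn, $\HH_n$ and $\Aff_n$ are contained in the groups of polynomials described in the statement. It remains to write each such polynomial in terms of the generators. We have
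\[
t^ku^pv^q=(tuv)^j(tu)^r(tv)^s,\qquad j=p+q-k,\quad r=k-q,\quad s=k-p.
\]
Condition \eqref{eq:range} says that $j,r,s\geq0$ and $j+\max(r,s)\leq n$. The condition $k\leq n$ says that $j+r+s\leq n$.

By the theorem on symmetric functions, the sum of the distinct monomials among $(tu)^r(tv)^s$ and $(tu)^s(tv)^r$ is an integral combination of products $(tu+tv)^i(t^2uv)^l$ with $i+2l=r+s$ and $i+l\leq\max(r,s)$. Multiplying such a product by $(tuv)^jz^n$ gives $\alpha^{n-j-i-l}\beta^j\gamma^i\lambda^l$, in which all exponents are non-negative. If $j+r+s\leq n$, this equals $\alpha^{n-j-i-2l}\beta^j\gamma^i(\alpha\lambda)^l$, again with non-negative exponents.
\end{proof}

It follows that the numbers $h^{k,p,q}$ with $p\geq q$, in the range \eqref{eq:range}, form a basis of $\mathrm{Hom}(\HH_n,\Z)$. So they satisfy no universal linear relation or congruence, and the $R$-combinations are exactly the homomorphisms $\HH_n\to R$. The same holds for $\Aff_n$, with $k\leq n$.

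\subsection{Differences of Diffeomorphic Varieties}

Write $X\approx X'$ if there is an orientation-preserving diffeomorphism $X\to X'$. Let $\I\subset\HH$ be the subgroup generated by the differences $[X]-[X']$ with $X\approx X'$. Let $\Ia\subset\Aff$ be defined in the same way, using only affine varieties. Since $X\approx X'$ implies $X\times Y\approx X'\times Y$, these are homogeneous ideals of $\HH$ and $\Aff$, and $\Ia\subset\I$. A combination is invariant under orientation-preserving diffeomorphisms if and only if it vanishes on $\I_n$, or on $\Ia_n$ in the affine case.

We will express the relations through three elements, all of which have zero Betti numbers:
\begin{align*}
\delta&:=\gamma-2\beta=t(u+v-2uv)\,z,\\
\kappa&:=\beta^2-\alpha\lambda=t^2(u^2v^2-uv)\,z^2,\\
\omega&:=\gamma^2-4\alpha\lambda=t^2(u-v)^2z^2.
\end{align*}
They satisfy
\begin{equation}\label{eq:omega}
\omega=\delta^2+4\beta\delta+4\kappa.
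\end{equation}
A change of generators gives $\HH=\Z[\alpha,\beta,\delta,\lambda]$ and $\Aff=\Z[\alpha,\beta,\delta,\kappa]$. We also record the identity
\begin{equation}\label{eq:serre}
[\C^*\times\C^*]-\alpha[E]=\kappa-\alpha\delta.
\end{equation}

\section{Invariants of Affine Varieties}\label{sec:affine}

In this section we find eight elements of $\Ia_3$ and show that they suffice to prove Theorem \ref{thm:affine}.

\subsection{Hypersurfaces in $\C^3$}

Kotschick \cite{Ko1} obtained diffeomorphic projective threefolds by multiplying $h$-cobordant surfaces by a curve. We use an affine version of this idea, in which the intersection form of the surface is lost as well.

\begin{lem}\label{lem:stable}
Let $S,S'\subset\C^3$ be simply connected smooth hypersurfaces with $b_2(S)=b_2(S')$. Then $S\times\C^*\approx S'\times\C^*$ and $S\times\C\approx S'\times\C$. Consequently, $\alpha([S]-[S'])$ and $\beta([S]-[S'])$ belong to $\Ia$.
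\end{lem}

\begin{proof}
Let $r=b_2(S)$. The squared distance from a general point of $\C^3$ is a proper Morse function on $S$, with finitely many critical points, all of index at most $2$ \cite{AF}. So $S$ is the interior of a compact manifold $S_0$ built from handles of index at most $2$, and is homotopy equivalent to a wedge of $r$ two-spheres. The normal bundle of $S$ in $\C^3$ is trivial, so $w_2(S)=0$.

Let $M=S_0\times[0,1]$, with corners smoothed. This $5$-manifold is obtained from a collar of $\partial M$ by attaching handles of index at least $3$. Hence $\partial M$ is connected and simply connected. By general position, a basis of $H_2(M,\Z)$ is represented by disjoint embedded spheres in the interior. Their normal bundles have rank $3$ and $w_2=0$, so they are trivial. Joining their tubular neighborhoods along arcs, we obtain an embedding of the boundary connected sum $N$ of $r$ copies of $S^2\times D^3$ in the interior of $M$. This embedding is a homotopy equivalence.

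Let $W=M\setminus\mathrm{int}\,N$. Since $\partial N$ and $M$ are simply connected, so is $W$, by van Kampen's theorem. Moreover $H_*(W,\partial N)=H_*(M,N)=0$, and by duality $H_*(W,\partial M)=0$. Thus $W$ is an $h$-cobordism. Then $W\times S^1$ is an $h$-cobordism of dimension $6$ with fundamental group $\Z$, whose Whitehead group is trivial. By the $s$-cobordism theorem \cite{Mi2} it is a product, and so $M\times S^1$ is diffeomorphic to $N\times S^1$.

Taking interiors, $S\times\C^*$ is diffeomorphic to $\mathrm{int}\,N\times S^1$. Taking universal covers, $S\times\C$ is diffeomorphic to $\mathrm{int}\,N\times\R$. These manifolds depend only on $r$. Complex conjugation on the last factor corrects the orientation if necessary.
\end{proof}

We apply the lemma to the following surfaces. Recall that a Brieskorn hypersurface $\{\sum x_i^{a_i}=1\}\subset\C^{n+1}$ is diffeomorphic to the interior of a Milnor fiber, and is homotopy equivalent to a wedge of $\prod(a_i-1)$ spheres of dimension $n$ \cite{Mi1}. A simply connected affine surface has cohomology only in degrees $0$ and $2$, so its $E$-polynomial determines its class.

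\begin{example}\label{ex:A}
The surface $S_r=\{x_1x_2+x_3^{r+1}=1\}$ is isomorphic to a Brieskorn hypersurface, so it is simply connected with $b_2=r$. The projection to $x_3$ has $r+1$ fibers which are pairs of crossing lines, and is a trivial $\C^*$-bundle over the remaining values. This gives $E_{S_r}=(uv)^2+r\,uv$, that is,
\[
[S_r]=\alpha^2+r\,\alpha\lambda.
\]
\end{example}

\begin{example}\label{ex:V}
Let $V=\{x_1x_2x_3+x_1+x_3=1\}$, which is smooth. The coordinates $(x_1,x_3)$ identify the open set $x_1x_3\neq0$ with $(\C^*)^2$. Its complement consists of the disjoint lines $\{x_1=0,\ x_3=1\}$ and $\{x_1=1,\ x_3=0\}$, along which $x_1$ and $x_3$, respectively, vanish to order one. The meridians of the two lines therefore generate $\pi_1((\C^*)^2)$, which surjects onto $\pi_1(V)$. So $V$ is simply connected. As $E_V=(uv-1)^2+2uv=(uv)^2+1$, we get $b_2(V)=1$ and
\[
[V]=\alpha^2+\beta^2.
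\]
\end{example}

\begin{example}\label{ex:F}
Let $F_d=\{x_1^d+x_2^d+x_3^d=1\}$. It is the complement of a smooth plane curve $C$ of degree $d$ in a smooth surface $\overline F_d\subset\PP^3$, and the Gysin sequence reads
\[
0\to H^2(\overline F_d)/\langle C\rangle\to H^2(F_d)\to H^1(C)(-1)\to0.
\]
The left-hand term has Hodge numbers $(0,6,0)$ for $d=3$ and $(1,19,1)$ for $d=4$. The genus of $C$ is $1$ and $3$, respectively. Hence $b_2(F_3)=8$, $b_2(F_4)=27$, and
\[
[F_3]=\alpha^2+6\alpha\lambda+\beta\gamma,\qquad
[F_4]=\alpha^2+(\gamma^2-2\alpha\lambda)+19\alpha\lambda+3\beta\gamma.
\]
\end{example}

\begin{prop}\label{prop:six}
The ideal $\Ia$ contains $\alpha\kappa$, $\beta\kappa$, $\alpha\beta\delta$, $\beta^2\delta$, $\alpha\delta^2$ and $\beta\delta^2$.
\end{prop}

\begin{proof}
Examples \ref{ex:A}--\ref{ex:F} give
\[
[V]-[S_1]=\kappa,\qquad[F_3]-[S_8]=\beta\delta+2\kappa,\qquad[F_4]-[S_{27}]=\omega+3(\beta\delta+2\kappa).
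\]
By \eqref{eq:omega}, these three differences generate the same group as $\kappa$, $\beta\delta$ and $\delta^2$. Now apply Lemma \ref{lem:stable}.
\end{proof}

\subsection{Two More Pairs of Threefolds}

\begin{prop}\label{prop:bundle}
The ideal $\Ia$ contains $\alpha^2\delta$.
\end{prop}

\begin{proof}
Let $\varphi:E\to\PP^1$ be non-constant, and let $Y\subset E\times\PP^1$ be the complement of its graph. It is the preimage of $Q$ under the finite map $\varphi\times\mathrm{id}$, so it is affine. The projection $Y\to E$ is a bundle of affine lines, that is, a torsor under a line bundle $L$ on $E$. It has a $C^\infty$ section, which identifies $Y$ with the total space of $L$ as a smooth bundle.

Let $Z$ be the total space of the pullback of $L^{-1}$ to $Y$. This is an affine threefold. The morphism $Z\to E$ is a homotopy equivalence, so $[Z]=\alpha^2[E]$. As a smooth manifold, $Z$ is the total space of $L\oplus L^{-1}$, which has degree zero and is therefore $C^\infty$-trivial. So $Z$ and $(\C^*)^2\times\C$ are both diffeomorphic to $(S^1)^2\times\R^4$, and the orientations can be matched by a reflection. By \eqref{eq:serre} we get $\alpha(\kappa-\alpha\delta)\in\Ia$, and we already know that $\alpha\kappa\in\Ia$.
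\end{proof}

\begin{prop}\label{prop:brieskorn}
The ideal $\Ia$ contains $\gamma\omega$.
\end{prop}

\begin{proof}
Consider the Brieskorn threefolds
\[
B=\{x_1^2+x_2^3+x_3^7+x_4^{43}=1\},\qquad B'=\{x_1^2+x_2^2+x_3^2+x_4^{505}=1\}.
\]
Both are interiors of compact $2$-connected $6$-manifolds with $b_3=504$. By Brieskorn's criterion \cite[Satz 1]{Br}, both boundaries are homotopy spheres: in the first case the exponents are pairwise coprime, and in the second they are $2,2,2$ and an odd number. A homotopy $5$-sphere is diffeomorphic to $S^5$ \cite{KM}, and a closed $2$-connected $6$-manifold is diffeomorphic to a connected sum of copies of $S^3\times S^3$ \cite{Sm,Wa}. So $B$ and $B'$ are both diffeomorphic to the connected sum of $252$ copies of $S^3\times S^3$ with a point removed. This manifold has an orientation-reversing diffeomorphism, and hence $B\approx B'$.

For exponents $a_1,\ldots,a_4$, consider the sums $\sum_j i_j/a_j$ with $0<i_j<a_j$. By Steenbrink's theorem \cite{St}, if none of them is an integer, then $H^3$ is pure of weight $3$, and $h^{3,3-q,q}$ is the number of tuples $(i_j)$ whose sum lies in the interval $(q,q+1)$. No sum is an integer for $B$ or for $B'$. For $B$, the only sum below $1$ is
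\[
\tfrac12+\tfrac13+\tfrac17+\tfrac1{43}=\tfrac{1805}{1806},
\]
so the Hodge numbers are $(1,251,251,1)$. For $B'$, all sums lie between $3/2$ and $5/2$, so they are $(0,252,252,0)$. Therefore
\[
[B]-[B']=t^3(u^3-u^2v-uv^2+v^3)\,z^3=\gamma\omega.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:affine}}

By Lemma \ref{lem:form}, (3) implies (2), and (2) clearly implies (1). To prove that (1) implies (3), we compute $\Aff_n/\Ia_n$ for $n\geq3$, using $\Aff=\Z[\alpha,\beta,\delta,\kappa]$.

Take a monomial of degree $n$ that involves one of $\alpha,\beta$ and also one of $\delta,\kappa$. If it involves $\kappa$, it is divisible by $\alpha\kappa$ or $\beta\kappa$. If not, then since $n\geq3$ it is divisible by one of $\alpha^2\delta$, $\alpha\beta\delta$, $\beta^2\delta$, $\alpha\delta^2$, $\beta\delta^2$. In both cases it lies in $\Ia$, by Propositions \ref{prop:six} and \ref{prop:bundle}. Modulo such monomials, \eqref{eq:omega} gives $\gamma\omega\equiv\delta^3+4\delta\kappa$. So $\delta^3\equiv-4\delta\kappa$ modulo $\Ia$, by Proposition \ref{prop:brieskorn}. We conclude that $\Aff_n/\Ia_n$ is generated by the elements
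\[
\alpha^{n-k}\beta^k=(tuv)^kz^n,\qquad0\leq k\leq n,
\]
together with $\delta\kappa^s$ if $n=2s+1$, and with $\kappa^s$ and $\delta^2\kappa^{s-1}$ if $n=2s$.

We evaluate the invariants in (3) on these generators. On $\alpha^{n-k}\beta^k$ we have $b_k=1$, while the other Betti numbers and $\rho,\rho_0,\rho_1$ vanish. On the remaining generators all Betti numbers vanish. Their terms $t^nu^pv^qz^n$ with $p+q=n$ are obtained by replacing $\delta$ with $t(u+v)z$ and $\kappa$ with $-t^2uv\,z^2$. Hence
\[
\rho(\delta\kappa^s)=(-1)^s,\qquad
(\rho_0,\rho_1)(\kappa^s)=(-1)^s(1,0),\qquad
(\rho_0,\rho_1)(\delta^2\kappa^{s-1})=(-1)^{s-1}(2,1).
\]
The resulting square matrix has determinant $\pm1$. The invariants in (3) therefore form a basis of the dual of the free group $\Aff_n/\Ia_n$, and every homomorphism from this group to $R$ is a combination of them. \qed

\section{Invariants of Quasi-Projective Varieties}\label{sec:qp}

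For non-affine varieties, three relations already appear in dimension two.

\subsection{Serre's Example and Its Kummer Surface}

Let $G$ be a non-split extension of $E$ by the additive group $\C$, as a commutative algebraic group \cite[Ch.~VII]{Se}. We recall Serre's observation that $G\cong(\C^*)^2$ as a complex Lie group (compare \cite[Ch.~VI, \S3]{Ha}). Write $G=\C^2/\Lambda$, where $\Lambda\cong\Z^2$ maps isomorphically onto the period lattice of $E$. If $\Lambda$ lay in a complex line, that line would give a holomorphic splitting $E\to G$, which would be algebraic because $E$ is projective. So a basis of $\Lambda$ is a basis of $\C^2$, and $G\cong(\C/\Z)^2$.

\begin{prop}\label{prop:kummer}
The elements $\kappa-\alpha\delta$ and $\kappa$ are differences of classes of biholomorphic surfaces. In particular $\kappa,\alpha\delta\in\I$.
\end{prop}

\begin{proof}
The morphism $G\to E$ is a homotopy equivalence, so $[G]=\alpha[E]$. By \eqref{eq:serre}, we have $[(\C^*)^2]-[G]=\kappa-\alpha\delta$.

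Let $\Gamma$ be either $(\C^*)^2$ or $G$. The inversion of $\Gamma$ has four fixed points, and acts by $-1$ on their tangent spaces. Blowing them up and dividing by the inversion gives a smooth quasi-projective surface $\Km(\Gamma)$. An isomorphism of complex Lie groups commutes with inversion, so $\Km((\C^*)^2)$ and $\Km(G)$ are biholomorphic.

The inversion acts on $H^k(\Gamma)$ by $(-1)^k$. Thus $H^*(\Km(\Gamma))$ is the sum of $H^0(\Gamma)$, $H^2(\Gamma)$ and four classes of type $(1,1)$ in degree $2$. We obtain
\[
[\Km((\C^*)^2)]=\alpha^2+\beta^2+4\alpha\lambda,\qquad[\Km(G)]=\alpha^2+5\alpha\lambda,
\]
and the difference is $\kappa$.
\end{proof}

\begin{rem}
The quotient of $(\C^*)^2$ by inversion is the $\mathrm{SL}(2,\C)$-character variety of $\Z^2$. Its mixed Hodge polynomial $1+(tuv)^2$, which enters the proof, is the simplest case of the Weyl group formula of \cite{FS} and \cite[Theorem 1.3]{FLS}. The two Kummer surfaces are resolutions of the Betti and de Rham moduli spaces of an elliptic curve; see \cite{Th} for such spaces in general.
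\end{rem}

\subsection{The Complement of a Plane Cubic}

We use the following result of Collins, Jacob and Lin \cite[Theorem 1.6]{CJL}. Let $D$ be a smooth anticanonical divisor on a del Pezzo surface $Y$, with $D^2=d$. Then a hyperk\"ahler rotation of the Tian--Yau metric turns $Y\setminus D$ into the complement of a fiber of Kodaira type $I_d$ in a rational elliptic surface. A hyperk\"ahler rotation changes neither the smooth manifold nor its orientation.

\begin{prop}\label{prop:cubic}
The ideal $\I$ contains $\beta\delta$.
\end{prop}

\begin{proof}
Let $U$ be the complement of a smooth cubic $C\subset\PP^2$. By the Gysin sequence, its reduced rational cohomology is $H^2(U)\cong H^1(C)(-1)$. So $[U]=\alpha^2+\beta\gamma$.

By the result just quoted, $U\approx U'=Y'\setminus D'$, where $Y'$ is a rational surface and $D'$ is a cycle of nine smooth rational curves. In particular, the reduced cohomology of $U'$ is two-dimensional and lies in degree $2$. Now $W_2H^2(U')$ is a quotient of $H^2(Y')$, and so has type $(1,1)$. The weight $3$ part is zero, since the components of $D'$ are rational. The weight $4$ part is the first homology of the dual graph of $D'$, which has dimension one. Hence $[U']=\alpha^2+\alpha\lambda+\beta^2$, and
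\[
[U]-[U']=\beta\gamma-\alpha\lambda-\beta^2=\beta\delta+\kappa.
\]
Since $\kappa\in\I$, the result follows.
\end{proof}

\subsection{Projective Threefolds}

The remaining relation comes from the compact case, which we state in the form needed here.

\begin{thm}[Kotschick--Schreieder {\cite[Theorem 3]{KS}}]\label{thm:KS}
Suppose that an $R$-combination of Hodge numbers of smooth projective varieties of a given dimension is invariant under orientation-preserving diffeomorphisms. Then it is a combination of the signature, the Betti numbers of even degree, and the halves of the Betti numbers of odd degree. If it is invariant under all homeomorphisms, the signature can be omitted.
\end{thm}

Observe that $\omega$ is an integral combination of projective surfaces:
\begin{equation}\label{eq:omegaproj}
\omega=4[\PP^2]-3[\PP^1\times\PP^1]+[E\times E]-2[E\times\PP^1].
\end{equation}

\begin{prop}\label{prop:cubicrel}
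The ideal $\I$ contains $\delta^3$ and $\delta^2\lambda$.
\end{prop}

\begin{proof}
By \eqref{eq:omega}, modulo the ideal $(\kappa,\alpha\delta,\beta\delta)\subset\I$ we have
\[
\gamma\omega\equiv\delta^3,\qquad\qquad[\PP^1]\,\omega\equiv\delta^2\lambda.
\]
The first element lies in $\Ia\subset\I$ by Proposition \ref{prop:brieskorn}.

For the second, consider any homomorphism $\HH_3/\I_3\to\Z/m$. On projective threefolds the signature is zero, so by Theorem \ref{thm:KS} the homomorphism restricts to a combination of Betti numbers and their halves. By \eqref{eq:omegaproj}, the element $[\PP^1]\,\omega$ is a combination of projective threefolds, and its Betti numbers vanish. So it is killed by the homomorphism. An element of a finitely generated abelian group that is killed by all homomorphisms to finite cyclic groups is zero. Hence $[\PP^1]\,\omega\in\I_3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

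We have shown that $\I$ contains
\[
\kappa=\beta^2-\alpha\lambda,\qquad\alpha\delta,\qquad\beta\delta,\qquad\delta^3,\qquad\delta^2\lambda.
\]
We use them to reduce the monomials of degree $n$ in $\HH=\Z[\alpha,\beta,\delta,\lambda]$. Modulo $\kappa$, a monomial that does not involve $\delta$ is congruent to some $\alpha^{n-i}\lambda^i$ or $\alpha^{n-i-1}\beta\lambda^i$. These are the elements
\[
m_k:=t^k(uv)^{\lceil k/2\rceil}z^n,\qquad0\leq k\leq2n.
\]
A monomial that involves $\delta$ lies in $\I$, unless it is $\delta\lambda^{n-1}$, or $n=2$ and it is $\delta^2$. So $\HH_n/\I_n$ is generated by the $m_k$, by
\[
\delta\lambda^{n-1}=t^{2n-1}(u^nv^{n-1}+u^{n-1}v^n-2u^nv^n)\,z^n,
\]
and, when $n=2$, by $\delta^2=t^2(u+v-2uv)^2z^2$.

By Lemmas \ref{lem:ends} and \ref{lem:pg}, the functions $b_k$, $\eta$ and, for $n=2$, $p_g$ vanish on $\I_n$. The formulas above show that they are dual to the generators $m_k$, $\delta\lambda^{n-1}$ and $\delta^2$, in this order. Therefore, if $\ell$ is invariant under orientation-preserving diffeomorphisms, then
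\[
\ell=\sum_{k=0}^{2n}\ell(m_k)\,b_k+\ell(\delta\lambda^{n-1})\,\eta+\ell(\delta^2)\,p_g,
\]
where the last term is present only for $n=2$. Together with Lemmas \ref{lem:ends} and \ref{lem:pg}, this proves (1) and the equivalences in (2).

Finally, let $n=2$ and let $\ell$ be invariant under all homeomorphisms. Theorem \ref{thm:KS} and \eqref{eq:omegaproj} give $\ell(\omega)=0$. Since $\omega\equiv\delta^2$ modulo $\I$, the coefficient of $p_g$ is zero. The converse is Lemma \ref{lem:ends}. \qed

\section{Virtual Hodge Numbers and Biholomorphisms}\label{sec:appl}

We close with three consequences, stated for the class of all smooth quasi-projective varieties and for $R=\Q$. Call a triple $(k,p,q)$ \emph{admissible} if it satisfies \eqref{eq:range}.

\begin{cor}
Let $n\geq3$ and let $(k,p,q)$ be admissible. Then $h^{k,p,q}$ is invariant under orientation-preserving diffeomorphisms if and only if $k\in\{0,2n-1,2n\}$.
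\end{cor}

\begin{proof}
We have $h^{0,0,0}=b_0$ and $h^{2n,n,n}=b_{2n}$, and the numbers in degree $2n-1$ are $\eta$ and $b_{2n-1}-2\eta$. For $1\leq k\leq2n-2$, put $j=\min(k,n)$. The triples $(k,j,j)$ and $(k,j,k-j)$ are admissible, and are not related by the symmetry in $p$ and $q$. By Theorem \ref{thm:ring}, no single $h^{k,p,q}$ is then a multiple of $b_k$, and Theorem \ref{thm:main} applies.
\end{proof}

In many examples only the $E$-polynomial is known, typically through a count of points over finite fields. The next corollary shows how little of it is topological.

\begin{cor}
For $n\geq3$, a rational combination of the virtual Hodge numbers $e^{p,q}$ is invariant under orientation-preserving diffeomorphisms if and only if it is a combination of the Euler characteristic and the constant $e^{n,n}=1$.
\end{cor}

\begin{proof}
By duality, the combination can be written as $\sum(-1)^kc_{p,q}\,h^{k,p,q}$ with $c_{p,q}=c_{q,p}$. Suppose that it is invariant. By Theorems \ref{thm:main} and \ref{thm:ring}, for each $1\leq k\leq2n-2$ the coefficient $c_{p,q}$ takes a single value $c_k$ on all admissible triples $(k,p,q)$.

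For $1\leq k\leq2n-3$ and $j=\min(k,n)$, both $(k,j,j)$ and $(k+1,j,j)$ are admissible. So all the $c_k$ are equal. Every pair $(p,q)\neq(0,0)$ with $0\leq p,q\leq n$ is admissible in degree $\max(p,q)$, which lies between $1$ and $2n-2$. Hence $c_{p,q}$ is constant away from $(0,0)$, and the combination is spanned by the Euler characteristic and $h^{0,0,0}=e^{n,n}$. The converse is clear.
\end{proof}

The relations of Proposition \ref{prop:kummer} come from biholomorphisms. They exclude most combinations even as invariants of the complex manifold.

\begin{cor}
Let $n\geq2$, and let $\ell$ be a rational combination of mixed Hodge numbers that takes equal values on biholomorphic varieties. Then $\ell$ is a combination of the Betti numbers and of the numbers
\begin{equation}\label{eq:outer}
h^{n+q,n,q}\quad(0\leq q\leq n),\qquad\qquad h^{n+q,n,q+1}\quad(0\leq q\leq n-1).
\end{equation}
\end{cor}

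\begin{proof}
By Proposition \ref{prop:kummer} and multiplication with arbitrary varieties, $\ell$ vanishes on the degree $n$ part of the ideal $(\kappa,\alpha\delta)$. It suffices to show that this ideal contains every $f\in\HH_n$ on which the Betti numbers and the numbers \eqref{eq:outer} vanish.

The quotient $\HH_n/(\delta,\kappa)_n$ is generated by the $m_k$. So the vanishing of the Betti numbers gives $f=\delta f_1+\kappa f_2$ with $f_1,f_2\in\HH$.

The numbers \eqref{eq:outer} are the coefficients of the terms with $p=n$ and $p+q-k\leq1$. They vanish on multiples of $\alpha$ and of $\beta^2$. In the remaining monomials $\beta^\varepsilon\gamma^i\lambda^{n-i-\varepsilon}$, with $\varepsilon\in\{0,1\}$, the coefficients of $u^nz^n$ are the distinct monomials $t^{2n-i-\varepsilon}v^{n-i}$. Therefore $f\in(\alpha,\beta^2)$.

Now $\kappa\in(\alpha,\beta^2)$, and $\delta=\gamma-2\beta$ is not a zero divisor modulo $(\alpha,\beta^2)$. It follows that $f_1\in(\alpha,\beta^2)$. Since $\beta^2\delta=\kappa\delta+\lambda\alpha\delta$, we conclude that $f\in(\kappa,\alpha\delta)$.
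\end{proof}

We do not know whether all the numbers \eqref{eq:outer} are invariant under biholomorphisms.

\end{document}
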